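\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def\QED{\hfill$\square$\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\Nm}{\mathcal{N}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Lower Bounds for Overlapping Secant Flags]{Lower Bounds in the Real Schubert Calculus for Overlapping Secant Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The secant conjecture predicts that a Schubert problem on a Grassmannian has only real solutions when its flags are secant to the rational normal curve along disjoint intervals. When the intervals overlap, non-real solutions appear, but experiments indicate lower bounds on the number of real ones. In this paper, we give an explicit lower bound for flags secant along arithmetic progressions with a common step. It holds for every Grassmannian, arbitrary Schubert conditions and every pattern of overlaps, and is a signed count of Young tableaux refining an LLT polynomial at $q=-1$. In particular, all solutions are real if the flags form two families, each with disjoint intervals. For hypersurface conditions with maximal overlap, the bound is attained and equals the number of standard domino tableaux.
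\end{abstract}
\maketitle

\section{Introduction}

A Schubert problem asks for the subspaces having prescribed positions with respect to several flags. For general flags, the number of complex solutions is determined by the conditions alone, while the number of real solutions depends on the flags. Here is an example.

\begin{prob}\label{rat}
Let $y_1,\dots,y_{2d-2}$ be real numbers, no two of which differ by an integer. Up to composition with fractional linear transformations on the left, how many real rational functions $f$ of degree $d$ satisfy $f(y_i)=f(y_i+1)$ for all $i$?
\end{prob}

The complex solutions correspond to the codimension 2 subspaces of $\mathbb{CP}^d$ meeting $2d-2$ secant lines of the rational normal curve. They are counted by the Catalan number $u_d=\frac1d\binom{2d-2}{d-1}$.

If the secants are replaced by real tangents, all solutions are real~\cite{EG1}. This is the first case of the B.~and M.~Shapiro conjecture, proved for all Grassmannians by Mukhin, Tarasov and Varchenko~\cite{MTV1,MTV2}. All solutions are also real for secants over disjoint intervals~\cite{EGSV}. The monotone conjecture for flag varieties~\cite{RSSS} and the secant conjecture for Grassmannians~\cite{GHH} extend this statement. Karp and Purbhoo~\cite{KP} proved the secant conjecture for hypersurface conditions.

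Much less is known when the intervals overlap. The experiments in~\cite{RSSS,GHH} suggest that many solutions must remain real, their number depending on the pattern of overlaps. In~\cite{GHH} this phenomenon is called the inner border. Azar and Gabrielov~\cite{AG} proved lower bounds of this kind for rational functions with one secant condition and $2d-3$ prescribed critical points. Their bounds are computed by an algorithm based on nets, a tool specific to rational functions. The lower bounds of~\cite{EG2,MT,LP} hold in all Grassmannians, but they concern osculating flags, for which there are no overlaps.

We consider any number of overlapping secant flags in any Grassmannian, under one restriction: the points of secancy form arithmetic progressions with a common step, which we take to be 1.

Fix $p\ge2$. All partitions below have at most $p$ parts. For a partition $\nu$, let $\Omega_\nu$ be the Schubert cell consisting of the $p$-dimensional spaces $H\subset\C[x]$ with a basis of degrees $\nu_a+p-a$, $1\le a\le p$. If $\nu$ has $p$ equal parts, its closure $\overline\Omega_\nu$ is a whole Grassmannian. Let $F_j(y)$ be the space of polynomials vanishing at $y,y+1,\dots,y+j-1$. These spaces form a secant flag, with Schubert varieties
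$$X_\lambda(y)=\{H:\ \dim (H\cap F_{\lambda_a+p-a}(y))\ge a,\ \ 1\le a\le p\}.$$
For real $y$, the interval of secancy of $X_\lambda(y)$ is $[y,\,y+\lambda_1+p-2]$.

\begin{prob}\label{gen}
Let $\lambda^1,\dots,\lambda^k$ be nonempty partitions with $\sum|\lambda^i|=|\nu|=N$, and let $y_1,\dots,y_k\in\C$ satisfy $y_i-y_j\notin\Z$ for $i\ne j$. Suppose that $y_1,\dots,y_m$ are real, and that the other points come in non-real conjugate pairs, with equal partitions in each pair. How many points of
$$X(y)=\overline\Omega_\nu\cap X_{\lambda^1}(y_1)\cap\dots\cap X_{\lambda^k}(y_k)$$
are real?
\end{prob}

Solutions are always counted with multiplicity. Write $[s_\nu]G$ for the coefficient of the Schur polynomial $s_\nu$ in a symmetric polynomial $G(z_1,\dots,z_p)$. The number of complex solutions is $c=[s_\nu]\,s_{\lambda^1}\cdots s_{\lambda^k}$.

\begin{defn}\label{fill}
The position of the box $\alpha$ in row $a$ and column $b$ of $\lambda^i$ is $\pos\alpha=y_i+b-a$. A filling $T$ of $\lambda^1,\dots,\lambda^m$ is a tuple of semistandard tableaux of these shapes with entries in $\{1,\dots,p\}$. We put $z^T=\prod_\alpha z_{T(\alpha)}$. An inversion of $T$ is a pair of boxes $(\alpha,\beta)$ such that
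$$0<\pos\beta-\pos\alpha<1\quad\text{and}\quad T(\alpha)>T(\beta).$$
Let $\inv T$ be the number of inversions. Let $e(T)\in(\Z/2)^m$ be the vector whose $i$-th entry is the parity of the number of inversions having a box in $\lambda^i$. Put
$$G_e=\sum_{T:\ e(T)=e}(-1)^{\inv T}z^T,\qquad
\Pi=\prod_{i:\ \mathrm{Im}\,y_i>0}s_{\lambda^i}(z_1^2,\dots,z_p^2).$$
\end{defn}

The statistic $\inv$ is the one used in~\cite{HHLRU} for the polynomials of Lascoux, Leclerc and Thibon~\cite{LLT}. Thus $\sum_eG_e$ is, up to sign, an LLT polynomial at $q=-1$. Our main result is the following.

\begin{thm}\label{main}
The polynomials $G_e$ are symmetric, and the number of real solutions to Problem \ref{gen} is at least
$$\LB=\sum_{e\in(\Z/2)^m}\bigl|\,[s_\nu]\,G_e\Pi\,\bigr|.$$
\end{thm}

When no inversions are possible, $\LB$ is the number that Mukhin and Tarasov~\cite{MT} obtained for osculating flags. The theorem also shows that, for equally spaced flags, the conclusion that all solutions are real survives considerable overlap.

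\begin{cor}\label{two}
Suppose that all $y_i$ are real, and that the flags can be divided into two families so that the intervals of secancy within each family are disjoint. Then all solutions to Problem \ref{gen} are real.
\end{cor}

For hypersurface conditions, $\lambda^i=(1)$, this follows from a theorem of Mukhin, Tarasov and Varchenko~\cite[Theorem 2.1]{MTV3}, which is the closest earlier result. For such conditions and real $y_i$, the bound depends only on the overlap graph, in which $i$ and $j$ are joined when $|y_i-y_j|<1$ (with the vertices ordered as the $y_i$). The result of~\cite{MTV3} says that all solutions are real if this graph is bipartite. For some other graphs we find the exact minimum. Let $\chi^\nu(j)$ be the value of the irreducible character of the symmetric group $S_N$ indexed by $\nu$ on a product of $j$ disjoint transpositions.

\begin{thm}\label{sharp}
Let all $\lambda^i=(1)$ and let all $y_i$ be real. In the following cases, $\LB$ is the minimal number of real solutions over all $y$ with the given overlap graph.

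{\rm(i)} The graph is complete. Then $\LB=|\chi^\nu(\lfloor N/2\rfloor)|$, which is the number of standard domino tableaux of shape $\nu$ (with the corner box removed if $N$ is odd).

{\rm(ii)} We have $p=2$, and the graph is a disjoint union of $g$ complete graphs of odd orders. Then $\LB=\chi^\nu((N-g)/2)$.
\end{thm}

We do not claim that $\LB$ is attained in general. The common step is essential for our method, so the problem of~\cite{AG}, which mixes tangents with a secant, is not a special case of Problem \ref{gen}.

The proof identifies the solutions with the eigenvalues of the transfer matrices of the XXX model. We use the idea of~\cite{MT} that the signature of an invariant Hermitian form bounds the number of real eigenvalues, and the idea of~\cite{MTV3} of twisting the form by qKZ operators. We compute the signatures of $2^m$ twisted forms and combine them by a Fourier transform on $(\Z/2)^m$.

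\section{The discrete Wronskian and equally spaced secant flags.}

In this section, we show that $X(y)$ is finite and attach a difference equation to each of its points. Here and in Section 3 no reality assumption is needed, and $y$ is any point of
$$U=\{y\in\C^k:\ y_i-y_j\notin\Z\ \text{ for } i\ne j\}.$$

The discrete Wronskian of a space $H$ with basis $f_1,\dots,f_p$ is the polynomial $W_H(x)=\det\bigl(f_a(x+b-1)\bigr)_{a,b=1}^p$. It is defined up to a constant factor.

\begin{lem}\label{cas}
If $H\in\Omega_\kappa$, then $\deg W_H=|\kappa|$. If $H\in X_{\lambda^i}(y_i)$, then $W_H$ is divisible by $\prod_{\alpha\in\lambda^i}(x-\pos\alpha)$.
\end{lem}

\textbf{Proof.} Let $(t)_g=t(t-1)\cdots(t-g+1)$. We have
$$(t+b-1)_g=\frac{\Gamma(t+b)}{\Gamma(t+p-g)}\prod_{j=b}^{p-1}(t+j-g).$$
The last product is a polynomial in $g$ of degree $p-b$ with leading coefficient $\pm1$. Hence, for a partition $\kappa$ and $g_a=\kappa_a+p-a$, the Vandermonde formula gives
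\begin{equation}\label{fall}
\det\bigl((t+b-1)_{g_a}\bigr)=\pm\prod_{a<b}(g_a-g_b)\prod_{a=1}^p\prod_{b=1}^{\kappa_a}(t-b+a).
\end{equation}
Expanding a basis of $H$ in the polynomials $(x)_g$ proves the first statement. If $H\in X_{\lambda^i}(y_i)$, it has a basis in which $f_a$ is a combination of the $(x-y_i)_g$ with $g\ge\lambda^i_a+p-a$. Then $W_H$ is a combination of the determinants (\ref{fall}) with $t=x-y_i$ and $\kappa\supseteq\lambda^i$. This proves the second statement.\QED

\begin{lem}\label{flat}
For $y\in U$, the set $X(y)$ is a finite subset of $\Omega_\nu$ of total multiplicity $c$. For $H\in X(y)$, the roots of $W_H$ are the positions of the $N$ boxes. The family $\mathcal X=\{(H,y):H\in X(y)\}$ is finite and flat over $U$.
\end{lem}

\textbf{Proof.} Boxes of different diagrams have different positions. By Lemma \ref{cas}, $W_H$ is divisible by the product of $x-\pos\alpha$ over all $N$ boxes, while $\deg W_H<N$ on $\overline\Omega_\nu\setminus\Omega_\nu$. So the projective variety $X(y)$ lies in the affine space $\Omega_\nu$, and is finite. Its total multiplicity is the intersection number $c$.

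Schubert varieties are Cohen--Macaulay, and $X_\lambda(y_i)$ is the translate of $X_\lambda(0)$ under a shift of $x$. Hence $\mathcal X$ is a proper intersection of Cohen--Macaulay subvarieties in the product of a Grassmannian with $U$, and is Cohen--Macaulay of dimension $k$. Being finite over the manifold $U$, it is flat.\QED

For $H\in\Omega_\nu$, Cramer's rule gives unique rational functions $t^H_0=1,t_1^H,\dots,t_p^H$ such that
\begin{equation}\label{eq}
\sum_{r=0}^p(-1)^r\,t^H_r(u)\,g(u-r)=0\qquad\text{whenever } g(u)=f(-u-1),\ f\in H.
\end{equation}
They have the common denominator $W_H(-u)$. The polynomial solutions of (\ref{eq}) form a space of dimension at most $p$, so the functions $t_r^H$ determine $H$.

\section{Solutions as eigenvalues of transfer matrices.}

In this section, we identify $X(y)$, including multiplicities, with the joint spectrum of a family of commuting operators. We use the conventions of~\cite[Chapter 1]{Mo} for the Yangian $Y(\gl_p)$.

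Let $V_\lambda$ be the irreducible $\gl_p$-module with highest weight $\lambda$, and let $L=V_{\lambda^1}\otimes\dots\otimes V_{\lambda^k}$. Let $S\subset L$ be the space of singular vectors of weight $\nu$, so that $\dim S=c$. Let $E^{(i)}$ be the $p\times p$ matrix formed by the generators $E_{ab}$ of $\gl_p$ acting in the $i$-th factor. The generating matrix of the Yangian acts on $L$ as
$$M(u)=\Bigl(1+\frac{E^{(1)}}{u+y_1}\Bigr)\cdots\Bigl(1+\frac{E^{(k)}}{u+y_k}\Bigr).$$
For subsets $A=\{a_1<\dots<a_r\}$ and $B=\{b_1<\dots<b_r\}$ of $\{1,\dots,p\}$, the quantum minor is
$$M^A_B(u)=\sum_{\sigma\in S_r}\sgn\sigma\; M_{a_{\sigma(1)}b_1}(u)\cdots M_{a_{\sigma(r)}b_r}(u-r+1).$$
On a tensor product of two modules it acts as $\sum_C M^A_C(u)\otimes M^C_B(u)$. The anti-automorphism $M_{ab}(u)\mapsto M_{ba}(u)$ sends $M^A_B(u)$ to $M^B_A(u)$.

The transfer matrices $t_r(u)=\sum_{|A|=r}M^A_A(u)$ commute with each other, for all $r$ and $u$, and with $\gl_p$. If $\tau$ is the shift $u\mapsto u+1$ and $\cdet$ is the column determinant, then
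\begin{equation}\label{cdet}
\cdet\bigl(1-M(u)\tau^{-1}\bigr)=\sum_{r=0}^p(-1)^rt_r(u)\tau^{-r}.
\end{equation}
The last transfer matrix is the scalar
\begin{equation}\label{qdet}
t_p(u)=\prod_{i=1}^k\prod_{a=1}^p\frac{u+y_i+\lambda^i_a-a+1}{u+y_i-a+1}.
\end{equation}
See~\cite[Section 3]{MTV4}, where the transposed matrix is used. We need two theorems of Mukhin, Tarasov and Varchenko.

\begin{thm}[{\cite[Section 7]{MTV4}}]\label{poly}
Replace the $t_r(u)$ in {\rm(\ref{cdet})} by their eigenvalues on a joint eigenvector in $S$. The resulting scalar operator annihilates polynomials of degrees $\nu_a+p-a$, $1\le a\le p$.
\end{thm}

In~\cite{MTV4} the weights are normalized by $\lambda^i_p=0$. This is no restriction. Subtracting $\lambda_p^i$ from all parts of $\lambda^i$ and $\nu$, and adding it to $y_i$, only divides the solutions by $\prod_{s=1}^{\lambda^i_p}(u+y_i+s)$.

\begin{thm}[\cite{MTV2}]\label{gaudin}
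For distinct real $\eta_1,\dots,\eta_k$, the coefficients of the differential operator $\cdet\bigl(\partial_v-\sum_iE^{(i)}/(v-\eta_i)\bigr)$ commute and have $c$ distinct joint eigenvalues on $S$.
\end{thm}

\begin{lem}\label{eig}
Every joint eigenvalue of the $t_r(u)$ on $S$ is equal to $(t^H_r(u))$ for some $H\in X(y)$.
\end{lem}

\textbf{Proof.} Theorem \ref{poly} gives such a space $H$ in $\Omega_\nu$. Fix $i$. We must show that $H\in X_{\lambda^i}(y_i)$. Put
$$P_r(u)=(-1)^rt^H_r(u)\prod_{s=0}^{p-1}(u+y_i-s).$$
A quantum minor of order $r$ has the denominator $\prod_j\prod_{s=0}^{r-1}(u+y_j-s)$. Hence $P_r$ has no poles in $-y_i+\Z$, and vanishes when $u+y_i\in\{r,\dots,p-1\}$.

Let $f\in H$ be nonzero, and let $j\ge0$ be the least integer with $f(y_i+j)\neq0$. At $u=-y_i+p-1-j$, equation (\ref{eq}) gives
$$\sum_{r=0}^pP_r(u)\,f(y_i+j-p+r)=0.$$
If $r<p-j$, then $P_r(u)=0$. If $p-j\le r<p$, then $f(y_i+j-p+r)=0$. Therefore $P_p(u)=0$, and (\ref{qdet}) shows that $j=\lambda^i_a+p-a$ for some $a$. Since $\dim H=p$, the integer $j$ takes exactly $p$ values as $f$ varies. So all the numbers $\lambda_a^i+p-a$ occur, and $H\in X_{\lambda^i}(y_i)$.\QED

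By a \emph{test operator} we mean a finite sum $\ell=\sum_sc_s\,t_{r_s}(u_s)$ with $u_s+y_i\notin\Z$ for all $s$ and $i$. We put $\ell(H)=\sum_sc_s\,t^H_{r_s}(u_s)$. We call $\ell$ real if all $c_s$ and $u_s$ are real.

\begin{thm}\label{spec}
For every test operator $\ell$,
$$\det(\zeta-\ell|_S)=\prod_{H\in X(y)}(\zeta-\ell(H)),$$
where each $H$ is repeated according to its multiplicity.
\end{thm}

\textbf{Proof.} Fix the $c_s$ and $u_s$, and let $y$ vary. Both sides are holomorphic in $y$, the right side by Lemma \ref{flat}. Their domain is the complement of a locally finite union of complex hyperplanes, so it is connected. It suffices to prove the identity on a nonempty open set.

Take distinct real $\eta_i$ and put $y_i=-\eta_i/\epsilon$, $u=v/\epsilon$ and $\nabla=(1-\tau^{-1})/\epsilon$. Then $M=1+\epsilon\sum_iE^{(i)}/(v-\eta_i)+O(\epsilon^2)$, and
$$\epsilon^{-p}\cdet(1-M\tau^{-1})=\cdet\Bigl(M\nabla-\frac{M-1}{\epsilon}\Bigr)=\sum_{r=0}^p b_r(v,\epsilon)\nabla^{p-r}.$$
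By (\ref{cdet}), each $b_r(v,\epsilon)$ is a linear combination of transfer matrices. The rule $\nabla\circ\phi(v)=\phi(v-\epsilon)\nabla+(\nabla\phi)(v)$ shows that, as $\epsilon\to0$, the $b_r$ tend to the coefficients of the operator in Theorem \ref{gaudin}. So, for small generic $\epsilon$, the point $y$ lies in the domain and the transfer matrices have $c$ distinct joint eigenvalues on $S$. The same holds near this $y$. By Lemma \ref{eig}, these eigenvalues give $c$ distinct points of $X(y)$. By Lemma \ref{flat}, these points are simple and there are no others. The identity follows.\QED

\begin{rem}
The proof shows that all solutions are simple when $y$ lies outside a proper analytic subset of $U$.
\end{rem}

\section{The signature of the contravariant form.}

In this section, we return to the assumptions of Problem \ref{gen} and express the signature of an invariant Hermitian form in terms of inversions.

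For $J\subset\{1,\dots,k\}$, let $L_J$ be the Yangian module formed by the factors of $L$ with indices in $J$. Let $\xi$ be the tensor product of their highest vectors. Since $y\in U$, the module $L_J$ is irreducible~\cite[Section 3]{FMO}. Its highest weight consists of the functions $\prod_{i\in J}\bigl(1+\lambda^i_a/(u+y_i)\bigr)$, $1\le a\le p$.

Suppose that $\{y_i:i\in J\}$ is invariant under conjugation. Then the highest weight is real. Hence there is a unique sesquilinear form $\Phi_J$ on $L_J$, linear in the first argument, such that $\Phi_J(\xi,\xi)=1$ and
\begin{equation}\label{contra}
\Phi_J(M_{ab}(u)v,w)=\Phi_J(v,M_{ba}(u)w)\qquad\text{for real }u.
\end{equation}
It is Hermitian and nondegenerate.

Let $\Psi$ be any nondegenerate Hermitian form on a polynomial $\gl_p$-module for which $E_{ab}$ is adjoint to $E_{ba}$. Write $\sig$ for the number of positive squares minus the number of negative ones, and put
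$$\ch\Psi=\sum_\omega\sig(\Psi\text{ on the space of weight }\omega)\,z^\omega.$$
The isotypic components are orthogonal. On the component of type $\kappa$, the form is the product of a positive form on $V_\kappa$ and the restriction of $\Psi$ to the singular vectors. Therefore
\begin{equation}\label{sing}
[s_\kappa]\ch\Psi=\sig(\Psi\text{ on the singular vectors of weight }\kappa).
\end{equation}

Let $T_0$ denote the filling in which every entry is equal to its row number.

\begin{thm}\label{sigthm}
We have
$$\ch\Phi_J=\Bigl(\sum_T(-1)^{\inv T+\inv T_0}z^T\Bigr)\prod_{i\in J,\ \mathrm{Im}\,y_i>0}s_{\lambda^i}(z_1^2,\dots,z_p^2),$$
where $T$ and $T_0$ are fillings of the diagrams $\lambda^i$ with $i\in J$ and $i\le m$.
\end{thm}

\textbf{Proof.} In this proof, $T$ denotes a filling of all the diagrams $\lambda^i$ with $i\in J$. For $1\le a\le r\le p$, put
$$l^i_{ra}=y_i+1-a+\#\{\text{entries}\le r\text{ in row $a$ of }\lambda^i\}.$$
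For fixed $r$, these $r|J|$ numbers are distinct. Let $R_r=R_r(T)$ be their set, and let $R_0=\emptyset$.

Consider the polynomial matrix $\prod_{i\in J}(u+y_i)\cdot M(u)$ acting on $L_J$. Let $A_r(u)$ be its quantum minor with rows and columns $\{1,\dots,r\}$. Let $B_r(u)$ be the minor obtained by replacing column $r$ by column $r+1$, and let $C_r(u)$ be obtained by replacing row $r$ by row $r+1$. The degrees of $B_r$ and $C_r$ are less than $r|J|$. By~\cite[Theorem 4.1]{FMO} (see also~\cite[Chapter 5]{Mo}), $L_J$ has a Gelfand--Tsetlin basis $\xi_T$. Here $\xi_{T_0}=\xi$, the weight of $\xi_T$ is the exponent of $z^T$, and for $l\in R_r$,
\begin{gather*}
A_r(u)\,\xi_T=\prod_{w\in R_r}(u+w)\,\xi_T,\\
B_r(-l)\,\xi_T=-\prod_{w\in R_{r+1}}(w-l)\,\xi_{T^+},\qquad
C_r(-l)\,\xi_T=\prod_{w\in R_{r-1}}(w-l)\,\xi_{T^-}.
\end{gather*}
The filling $T^\pm$ is obtained by replacing $l$ by $l\pm1$ in $R_r$, and $\xi_{T^\pm}=0$ if there is no such filling.

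Let $\overline T$ be obtained from $T$ by exchanging the two tableaux in each conjugate pair. For real $u$, the operators $A_r(u)$ are self-adjoint. So $\xi_T$ is orthogonal to all basis vectors except $\xi_{\overline T}$. Put $\Nm(T)=\Phi_J(\xi_T,\xi_{\overline T})\neq0$. A pair $T\ne\overline T$ spans a plane of signature zero, hence
\begin{equation}\label{sum}
\ch\Phi_J=\sum_{T=\overline T}\sgn \Nm(T)\,z^T.
\end{equation}

Suppose that a filling $T'$ is obtained from $T$ by changing one entry from $r+1$ to $r$, in a box with position $l$. This replaces $l$ by $l+1$ in $R_r$. Put $R'=R_r(T)\setminus\{l\}$. For real $u$, the operator $B_r(u)$ is adjoint to $C_r(u)$, so
$$\Phi_J(B_r(u)\xi_T,\xi_{\overline{T'}})=\Phi_J(\xi_T,C_r(u)\xi_{\overline{T'}}).$$
We compute both sides by Lagrange interpolation and cancel the common factor $\prod_{w\in R'}(u+w)$. The result is
\begin{equation}\label{ratio}
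\frac{\Nm(T')}{\Nm(T)}=-\frac{\prod_{w\in R_{r-1}}(w-l-1)}{\prod_{w\in R_{r+1}}(w-l)}\ \prod_{w\in R'}\frac{w-l}{w-l-1}.
\end{equation}
Now let $T=\overline T$. There are two cases to consider.

\textbf{Case 1:} the box lies in row $a$ of a diagram $\lambda^i$ with $y_i$ real. We group the factors of (\ref{ratio}) by diagrams. Each conjugate pair of diagrams gives a positive factor. The diagram $\lambda^i$ gives $r-a$ negative factors from $R_{r-1}$ and $r+1-a$ from $R_{r+1}$. Its factors from $R'$ are positive, because there $w-l$ is an integer other than 0 and 1. Together with the minus sign in front, the contribution of $\lambda^i$ is positive.

Let $j\ne i$, with $y_j$ real. For real $t\notin y_j+\Z$, let $n_s(t)$ be the number of $b\le s$ with $l^j_{sb}>t$. The diagram $\lambda^j$ gives $4r$ linear factors in (\ref{ratio}). So the number of negative ones has the parity of the number of positive ones, which is congruent modulo 2 to
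\begin{equation}\label{par}
\bigl(n_{r+1}(l)-n_r(l)\bigr)+\bigl(n_r(l+1)-n_{r-1}(l+1)\bigr).
\end{equation}
The entries $s$ in row $b\le s$ of $\lambda^j$ occupy the positions $l^j_{s-1,b},\dots,l^j_{sb}-1$, where we set $l^j_{s-1,s}=y_j+1-s$. Hence
$$n_s(t)-n_{s-1}(t)=\#\{\alpha\in\lambda^j:\ T(\alpha)=s,\ t-1<\pos\alpha<t\}+\delta,$$
where $\delta=1$ if $y_j+1-s>t$, and $\delta=0$ otherwise. The two terms of (\ref{par}) have the same $\delta$. Thus, modulo 2, (\ref{par}) counts the entries $r+1$ of $\lambda^j$ with positions in $(l-1,l)$, together with the entries $r$ with positions in $(l,l+1)$. The former give the inversions created in passing from $T$ to $T'$, and the latter give those destroyed. So the sign of (\ref{ratio}) is $(-1)^{\inv T'-\inv T}$.

\textbf{Case 2:} $l$ is not real. We make the same change in the conjugate box and obtain a filling $T''=\overline{T''}$. Let $\rho$ be the ratio (\ref{ratio}) for the first step. The ratio for the second step differs from $\overline\rho$ only in that the element $l$ of $R_r$ has become $l+1$. With $\theta=l-\overline l$, we get
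$$\frac{\Nm(T'')}{\Nm(T)}=|\rho|^2\,\frac{(\theta+1)(\theta-1)}{\theta^2}.$$
This is positive, since $\theta$ is purely imaginary.

In a semistandard tableau, reading the rows from the top and from the left, the first entry that exceeds its row number can be lowered by 1. So every $T=\overline T$ is connected to $T_0$ by steps of these two kinds. Since $\Nm(T_0)=1$, we obtain $\sgn\Nm(T)=(-1)^{\inv T+\inv T_0}$, where the inversions involve only the diagrams with real $y_i$. Substitution in (\ref{sum}) completes the proof.\QED

\section{Lower bounds in the general case.}

In this section, we prove Theorem \ref{main} and Corollary \ref{two}. Let $\Phi=\Phi_{\{1,\dots,k\}}$.

Permuting the factors of $L$ gives an irreducible Yangian module with the same highest weight. We identify it with $L$ by the unique isomorphism that matches the products of the highest vectors.

\begin{defn}
Let $I\subset\{1,\dots,m\}$ and $J=\{1,\dots,k\}\setminus I$. Let $\Psi_I$ be the form $\Phi_I\otimes\Phi_J$ on $L\cong L_I\otimes L_J$. Let $K_I$ be the invertible operator
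$$L\cong L_J\otimes L_I\longrightarrow L_I\otimes L_J\cong L,$$
where the arrow is the flip $v\otimes w\mapsto w\otimes v$. We write $K_i$ for $K_{\{i\}}$.
\end{defn}

\begin{lem}\label{K}
The operators $K_i$ commute with each other, with $\gl_p$ and with the transfer matrices, and they are self-adjoint with respect to $\Phi$. Moreover,
$$K_I=\prod_{i\in I}K_i,\qquad \Psi_I(v,w)=\Phi(v,K_I^{-1}w).$$
\end{lem}

\textbf{Proof.} The flip commutes with $\gl_p$. It also intertwines the transfer matrices, because on a product of two modules $t_r(u)$ acts by the symmetric expression $\sum_{A,C}M^A_C(u)\otimes M^C_A(u)$.

The operator $K_I$ does not depend on the order of the factors within $L_I$ or within $L_J$, since the corresponding isomorphisms commute with the flip. Let $I$ and $I'$ be disjoint, and let $J'$ be the complement of their union. Then $K_{I'}K_I$ is the composition of the flips
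$$L_{J'}\otimes L_{I'}\otimes L_I\longrightarrow L_I\otimes L_{J'}\otimes L_{I'}\longrightarrow L_{I'}\otimes L_I\otimes L_{J'},$$
which is $K_{I\cup I'}$. This proves the product formula and the commutativity of the $K_i$.

For real $u$, the $\Psi_I$-adjoint of $M_{ab}=\sum_s M_{as}\otimes M_{sb}$ is
$$\sum_sM_{sa}\otimes M_{bs}=K_IM_{ba}K_I^{-1}.$$
Hence the form $\Psi_I(v,K_Iw)$ satisfies (\ref{contra}). It has the right normalization, so it is equal to $\Phi$. Since both $\Phi$ and $\Psi_I$ are Hermitian, $K_I$ is self-adjoint.\QED

\textbf{Proof of Theorem \ref{main}.} For $e\in(\Z/2)^m$, put $e_I=\sum_{i\in I}e_i$. The two boxes of an inversion lie in different diagrams. So $e(T)_I$ is the parity of the number of inversions with exactly one box in the diagrams indexed by $I$. The number of the other inversions has the parity of $\inv T+e(T)_I$. Since $\ch\Psi_I=\ch\Phi_I\cdot\ch\Phi_J$, Theorem \ref{sigthm} gives
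\begin{equation}\label{four}
\ch\Psi_I=(-1)^{\inv T_0}\sum_e(-1)^{e_I}\,G_{e+e(T_0)}\,\Pi .
\end{equation}
The left side is a symmetric polynomial for every $I$. By Fourier inversion on $(\Z/2)^m$, all the $G_e$ are symmetric.

The functions $t_r^H$ determine $H$, so there is a real test operator $\ell$ taking distinct values at the distinct points of $X(y)$. The set $X(y)$ is invariant under conjugation, and $\ell(\overline H)=\overline{\ell(H)}$. Hence $H$ is real if and only if $\ell(H)$ is real. By Theorem \ref{spec}, the number of real solutions is the number of real eigenvalues of $\ell$ on $S$, counted with algebraic multiplicity.

The operators $\ell,K_1,\dots,K_m$ preserve $S$, commute, and are self-adjoint with respect to $\Phi$. Two of their joint generalized eigenspaces are orthogonal unless the joint eigenvalues are conjugate. This holds for $\Phi$, and therefore for every $\Psi_I$. We obtain a decomposition
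$$S=S'\oplus\bigoplus_{e\in(\Z/2)^m}S_e,$$
orthogonal for all these forms. Here $S'$ corresponds to the non-real joint eigenvalues, and $S_e$ to the real joint eigenvalues in which $K_i$ has the sign $(-1)^{e_i}$ for every $i$.

The space $S'$ is a direct sum of two isotropic subspaces, so each $\Psi_I$ has signature zero on it. Let $\sigma_e$ be the signature of $\Phi$ on $S_e$. On $S_e$, the operator $(-1)^{e_I}K_I^{-1}$ has positive eigenvalues. The segment joining it to the identity consists of invertible self-adjoint operators. Therefore the signature of $\Psi_I$ on $S_e$ is $(-1)^{e_I}\sigma_e$. By (\ref{sing}),
$$[s_\nu]\ch\Psi_I=\sum_e(-1)^{e_I}\sigma_e\qquad\text{for all }I.$$
Comparing with (\ref{four}), we find that $\sigma_e=\pm[s_\nu]\,G_{e+e(T_0)}\Pi$. The number of real eigenvalues of $\ell$ on $S$ is at least
$$\sum_e\dim S_e\ \ge\ \sum_e|\sigma_e|\ =\ \LB.$$
\QED

\textbf{Proof of Corollary \ref{two}.} Suppose that $y_j>y_i+\lambda^i_1+p-2$, and let $\alpha\in\lambda^i$ and $\beta\in\lambda^j$. Then $\pos\beta>\pos\alpha$. The difference exceeds 1 unless $\beta$ is the first box of row $p$, and in that case $T(\beta)=p$. So no inversion joins two diagrams of the same family. If $I$ is one of the two families, then $\inv T\equiv e(T)_I\pmod 2$ for all $T$. Hence $\sum_e(-1)^{e_I}G_e=s_{\lambda^1}\cdots s_{\lambda^k}$, and $\LB\ge c$.\QED

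\begin{ex}
Let $p=2$, $\nu=(2,1)$ and $\lambda^1=\lambda^2=\lambda^3=(1)$, so that $c=2$. Suppose that $\{1,2\}$ is the only edge of the overlap graph. The nonzero $G_e$ are $G_{000}=s_{2}s_1$ and $G_{110}=-s_{11}s_1$. Thus $\LB=2$, although the signature of $\Phi$ on $S$ is zero. If the graph is a triangle, then $\LB=0$. This agrees with the explicit solution in {\rm\cite[Section 2.2]{MTV3}}: the solutions are non-real exactly when $\sum_{i<j}(y_i-y_j)^2<3/2$.
\end{ex}

\section{Cases where the bound is attained.}

In this section, we prove Theorem \ref{sharp}. All $\lambda^i$ are equal to $(1)$, and $y_1<\dots<y_N$. A filling is now a word of length $N$.

If the overlap graph is complete, $\inv$ is the usual number of inversions of a word. Find the first pair of places $2i-1,2i$ containing different letters, and exchange these letters. This involution changes $\inv$ by 1. The words without such a pair have an even number of inversions. Hence
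\begin{equation}\label{clique}
\sum_eG_e=\Bigl(\sum_a z_a^2\Bigr)^{\lfloor N/2\rfloor}\Bigl(\sum_a z_a\Bigr)^{N-2\lfloor N/2\rfloor}=\sum_\nu\chi^\nu(\lfloor N/2\rfloor)\,s_\nu,
\end{equation}
the last step being the Frobenius formula. For a disjoint union of complete graphs, $\sum_eG_e$ is the product of such expressions. So, in both cases of Theorem \ref{sharp}, $\LB$ is at least the stated number. By Theorem \ref{main}, it remains to find $y$ with at most that many real solutions.

For $H\in\Omega_\nu$ and $h\neq0$, let $\pi_h(H)$ be the monic polynomial proportional to
$$\det\Bigl(f_a\bigl(x+(b-\tfrac{p+1}2)h\bigr)\Bigr)_{a,b=1}^p.$$
By Lemma \ref{cas}, $\pi_h$ is a proper, hence finite, map between affine spaces of dimension $N$. The scheme $X(y)$ is the fiber of $\pi_1$ over $\prod_i\bigl(x-y_i-\frac{p-1}2\bigr)$.

As coordinates on $\Omega_\nu$ we use the coefficients of the reduced monic basis. We give the coefficient of $x^j$ in $f_a$ the weight $\deg f_a-j$. These weights are the hook lengths of $\nu$. The coefficient of $x^{N-s}$ in $\pi_h(H)$ is a real polynomial in the coordinates and $h^2$. It is homogeneous of weight $s$ if $h$ has weight 1. At $h=0$ we obtain the ordinary monic Wronskian $\pi_0(H)$.

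\begin{thm}[\cite{MTV5}]\label{imag}
Let $h$ be purely imaginary. If $\pi_h(H)$ has real coefficients and all its roots lie in the strip $|\mathrm{Im}\,x|\le|h|/2$, then $H$ is real.
\end{thm}

The next lemma is a form of the known principle that reality implies transversality; see~\cite[Chapter 13]{So}.

\begin{lem}\label{unram}
Let $\pi:\C^N\to\C^N$ be a finite polynomial map with real coefficients. Suppose that every real point near a real point $w_0$ has only real preimages. Then $\pi$ is unramified over $w_0$.
\end{lem}

\textbf{Proof.} Let $\pi(a)=w_0$. For $w$ near $w_0$, let $\phi(w)$ be the sum of $\sum_j(v_j-a_j)^2$ over the preimages $v$ of $w$ near $a$, counted with multiplicity. The function $\phi$ is holomorphic, nonnegative for real $w$, and zero at $w_0$. Hence $\phi(w)=O(|w-w_0|^2)$. It follows that $|v-a|\le C|\pi(v)-w_0|$ for real $v$ near $a$. So the differential of $\pi$ at $a$ is injective.\QED

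\begin{lem}\label{homog}
The fiber $Z=\pi_1^{-1}(x^N)$ is reduced and has exactly $|\chi^\nu(\lfloor N/2\rfloor)|$ real points.
\end{lem}

\textbf{Proof.} The substitution $f(x)\mapsto f(\sqrt{-1}\,x)$ transforms $\pi_1$ into $\pi_{\sqrt{-1}}$. By Theorem \ref{imag} and Lemma \ref{unram}, $Z$ is reduced, and each of its points becomes real after this substitution. Therefore complex conjugation acts on $Z$ as the involution $\iota:f(x)\mapsto f(-x)$. The number of real points of $Z$ is thus the trace of $\iota$ on the ring $\C[Z]$.

The involution multiplies a coordinate of weight $s$ by $(-1)^s$. The terms of top weight in the equations of $Z$ are the equations $\pi_0(H)=x^N$. Their only solution is the space spanned by monomials, since they force the orders of vanishing of $H$ at 0 to equal its degrees. So they form a regular sequence, and the graded ring associated with $\C[Z]$ has the Hilbert series
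$$\frac{\prod_{s=1}^N(1-q^s)}{\prod_{\alpha\in\nu}(1-q^{\mathrm{hook}(\alpha)})}.$$
The trace of $\iota$ is the value of this polynomial at $q=-1$. Up to a power of $q$, the polynomial equals $s_\nu(1,q,q^2,\dots)\prod_{s=1}^N(1-q^s)$, by~\cite[Corollary 7.21.3]{St}. Expand $s_\nu$ in power sums. As $q\to-1$, only the cycle type with $\lfloor N/2\rfloor$ even cycles contributes, and the limit is $\chi^\nu(\lfloor N/2\rfloor)$.\QED

\textbf{Proof of Theorem \ref{sharp}.} (i) Choose distinct real $y_i$ close to $-(p-1)/2$. Since $Z$ is reduced, $X(y)$ is reduced and has as many real points as $Z$. Now apply Lemma \ref{homog}.

(ii) Let the complete graphs have orders $2j_i+1$, $1\le i\le g$. For $p=2$ and a partition $\mu=(2j+1-b,b)$, formula (\ref{clique}) gives
$$\chi^\mu(j)=\binom{j}{\lfloor b/2\rfloor}-\binom{j}{\lfloor (b-1)/2\rfloor}\ge0.$$
As in (i), choose a cluster of $2j_i+1$ points for which the problem with shape $\mu$ has exactly $\chi^\mu(j_i)$ real solutions, for every $\mu$. Choose a real test operator $\ell_i$ for this cluster which separates the solutions for every $\mu$. By Theorem \ref{spec} and (\ref{clique}), the generalized eigenspaces of $\ell_i$ with real eigenvalues form a $\gl_2$-module $Q_i$ with character $(z_1^2+z_2^2)^{j_i}(z_1+z_2)$.

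Translate the $i$-th cluster by $iR$, where $R$ is a large generic real number, and let $y$ be the union of the clusters. Replace each argument $u_s$ in $\ell_i$ by $u_s-iR$, and use the transfer matrices of the whole module $L$. This gives a real test operator $\ell_i^R$. As $R\to\infty$, the factors of $M(u-iR)$ belonging to the other clusters tend to 1. So $\ell_i^R$ tends to $\ell_i$, acting in the factors of the $i$-th cluster.

For generic real $\gamma_i$, the generalized eigenspaces of $\sum\gamma_i\ell_i$ with real eigenvalues span exactly $Q_1\otimes\dots\otimes Q_g$. The number of its real eigenvalues on $S$ is therefore
$$[s_\nu]\,(z_1^2+z_2^2)^{(N-g)/2}(z_1+z_2)^g=\chi^\nu((N-g)/2).$$
Non-real eigenvalues remain non-real under small perturbations. Hence, for large $R$, the operator $\sum\gamma_i\ell^R_i$ has at most this many real eigenvalues on $S$. By Theorem \ref{spec}, $X(y)$ has at most this many real points.\QED

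Problem \ref{rat} is the case $p=2$, $\nu=(d-1,d-1)$. If every two of the intervals $[y_i,y_i+1]$ meet, the minimal number of real solutions is $\binom{d-1}{\lfloor (d-1)/2\rfloor}$. If three intervals have a common point and there are no other overlaps, it is $u_d-2u_{d-1}$. This is also the bound found in~\cite{AG} for a secant enclosing one critical point. Table \ref{tab} lists the minima given by Theorem \ref{sharp} for small $d$. Column $j$ corresponds to a disjoint union of $2d-2-2j$ complete graphs of odd orders, so column $0$ gives the number of complex solutions.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$d$&$j=0$&1&2&3&4&5&complete graph\\
\hline
4&5&1&1&&&&3\\
\hline
5&14&4&2&0&&&6\\
\hline
6&42&14&6&2&2&&10\\
\hline
7&132&48&20&8&4&0&20\\
\hline
\end{tabular}
\smallskip
\caption{Minimal numbers of real solutions to Problem \ref{rat}.}
\label{tab}
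\end{table}

\end{document}
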